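\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Wilson loops for finite gauge groups: a short proof]{A short proof of
the first order formula for Wilson loop expectations with finite gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice gauge theory, Wilson loop, resampling, Peierls argument.}
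\subjclass[2020]{70S15, 81T13, 81T25, 82B20}

\begin{abstract}
Cao's first order formula for Wilson loop expectations in weakly coupled four
dimensional lattice gauge theories with finite gauge groups is given a short,
self-contained proof, with a smaller error term. The proof consists of
(1) resampling the edges of the loop one at a time, which handles loops of all
lengths at once and requires no Poisson approximation, and (2) a Peierls
argument in which knotted defects are defined, separated and counted by means
of a single inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Wilson loops are the basic observables of a lattice gauge theory, and attempts
to construct a continuum limit call for an understanding of their expectations
at weak coupling; see the survey \cite{Ch2018}. For finite gauge groups in four
dimensions, these expectations are known to first order. Chatterjee
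\cite{Ch2020} treated the group $\Z_2$, Forsstr\"om, Lenells and Viklund
\cite{FLV2022} treated cyclic groups, and Cao \cite{Cao2020} treated general
finite groups. The proof in the general case is long. It combines estimates on
fundamental groups, a multiscale enumeration of knotted defects, two-sided
bounds on ratios of partition functions, Stein's method, and a separate tail
estimate for long loops. This paper reaches the same theorem by a much shorter
route. No result of the papers just cited is used in the proof.

\subsection{Main result}\label{section:main}

We begin with the model. Let $G$ be a nontrivial finite group, and let $\rho$
be a faithful unitary representation of $G$, with dimension $d$ and character
$\chi$. For $\beta \geq 0$ and $g \in G$, put
\[
\varphi_\beta(g) := \ee^{-\beta \re(\chi(1) - \chi(g))}, \qquad
\Delta_G := \min_{g \neq 1} \re(\chi(1) - \chi(g)) > 0 .
\]
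The function $\varphi_\beta$ is invariant under conjugation and inversion.

A \emph{cube} will always mean a solid, axis-parallel, four dimensional cube
with corners in $\Z^4$. The cells of $\Z^4$ (vertices, edges, plaquettes,
3-cells and 4-cells) are regarded as closed subsets of $\R^4$. A
\emph{configuration} $\sigma$ on a cube $\Lambda$ assigns an element of $G$ to
each oriented edge of $\Lambda$, subject to
$\sigma_{(y,x)} = \sigma_{(x,y)}^{-1}$. The \emph{holonomy} along a path
$\gamma = e_1 \cdots e_\ell$ is
$\sigma_\gamma := \sigma_{e_1} \cdots \sigma_{e_\ell}$. For a plaquette $p$, we
write $\sigma_p$ for the holonomy around its boundary, with some fixed starting
point and direction. The lattice gauge theory on $\Lambda$ is the probability
measure
\[
\mu_{\Lambda, \beta}(\sigma) \propto \prod_{p \subseteq \Lambda}
\varphi_\beta(\sigma_p).
\]

A closed path $\gamma$ is a \emph{self avoiding loop} if it uses no unoriented
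edge twice; vertices may be repeated. Its Wilson loop variable is
$W_\gamma := \chi(\sigma_\gamma)$. We write $\langle W_\gamma \rangle_\beta$
for the expectation of $W_\gamma$ under any subsequential limit of
$\mu_{\Lambda, \beta}$ as $\Lambda$ increases to the whole lattice. Finally,
set
\[
r_\beta := \sum_{g \neq 1} \varphi_\beta(g)^6, \qquad
A_\beta := r_\beta^{-1} \sum_{g \neq 1} \varphi_\beta(g)^6 \rho(g).
\]
By the symmetries of $\varphi_\beta$, the matrix $A_\beta$ is Hermitian and
commutes with every $\rho(g)$. Its eigenvalues
$\lambda_1(\beta), \ldots, \lambda_d(\beta)$ lie in $[-1, 1]$. The following is
Theorem 1.2.1 of \cite{Cao2020}.

\begin{theorem}[Cao]\label{thm:cao}
Assume that $\beta \geq (1000 + 14 \log |G|)/\Delta_G$ and
$\|A_\beta\|_{op} < 1$, and put
\[
c_\beta := \min\big(0.15,\ 2^{-19} \log \|A_\beta\|_{op}^{-1},\
1 - \|A_\beta\|_{op}\big).
\]
Then every self avoiding loop $\gamma$ of length $\ell$ satisfies
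\[
\bigg| \langle W_\gamma \rangle_\beta
- \sum_{i=1}^d \ee^{-\ell r_\beta (1 - \lambda_i(\beta))} \bigg|
\leq (2\ee + 2)\, d\, \ee^{-\beta \Delta_G c_\beta / (3 + 2 c_\beta)}.
\]
\end{theorem}

We deduce it from a sharper estimate.

\begin{theorem}\label{thm:main}
Assume that $\beta \geq (35 + \log |G|)/\Delta_G$. Then every self avoiding
loop $\gamma$ of length $\ell$ satisfies
\[
\bigg| \langle W_\gamma \rangle_\beta
- \sum_{i=1}^d \ee^{-\ell r_\beta (1 - \lambda_i(\beta))} \bigg|
\leq \sum_{i=1}^d \min\bigg(2,\
\frac{\ee^{241} |G|^7 \ee^{-\beta \Delta_G}}{1 - \lambda_i(\beta)}\bigg),
\]
where the minimum is read as $2$ if $\lambda_i(\beta) = 1$.
\end{theorem}

\begin{remark}
Suppose that $G$ and $\rho$ are fixed and that the $\lambda_i(\beta)$ stay away
from $1$ as $\beta \to \infty$. The error in Theorem \ref{thm:main} is then
$O(\ee^{-\beta \Delta_G})$, uniformly in $\gamma$, whereas the bound in Theorem
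\ref{thm:cao} is never smaller than $\ee^{-\beta \Delta_G/22}$. The numerical
constants have not been optimized.
\end{remark}

\begin{remark}
The eigenvalue $-1$ is allowed in Theorem \ref{thm:main}. So it also covers
$G = \Z_2$, without the error term for corners of $\gamma$ that appears in
\cite{Ch2020, FLV2022}. For this group, much finer information has been
obtained by Forsstr\"om and Viklund \cite{FV2025} through a cluster expansion.
\end{remark}

Here is an outline of the proof. At large $\beta$, the typical defect is a
single edge with the wrong value, and the right value can be read off from the
surrounding edges. We correct the edges of $\gamma$ one after another. Each
correction accounts for one factor of the matrix
$(I + r_\beta A_\beta)/(1 + r_\beta)$. The errors made along the way form a
geometric series, so their sum is bounded independently of $\ell$. It remains
to see that the fully corrected holonomy is usually trivial. This can fail only
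if a defect with at least seven plaquettes comes near $\gamma$, which a Peierls
argument shows to be unlikely.

Several ingredients come from earlier work. Resampling the edges of the loop is
an idea of Chatterjee \cite{Ch2020}, developed further in \cite{FLV2022}, and
changing one variable at a time is Lindeberg's replacement method. Szlach\'anyi
and Vecserny\'es \cite{SV1989} observed that for non-Abelian $G$, linked
defects interact and have to be grouped into ``knots''. The plan of our Peierls
argument is that of \cite{Cao2020}: factor the weights across the boundary of a
cube, bound the weight and the number of knots, and identify the smallest
defects. In particular, Lemmas \ref{lemma:weight}, \ref{lemma:cube} and
\ref{lemma:small} have counterparts there. Separating groups of defects by more
than the smaller diameter, and measuring entropy by logarithms of gaps, are
ideas of Fr\"ohlich and Spencer \cite{FS1982}; see \cite{ABEH2021} for contours
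of this kind in higher dimensions.

The simplification has two main sources. First, Lemma \ref{lemma:telescope}
takes the place of the Poisson approximation, of the partition function
estimates behind it, and of the analysis of long loops. Second, we define knots
by the inequality \eqref{eq:knot}, after which they can be counted in a few
lines. This replaces the multiscale enumeration of
\cite[Section 4.4]{Cao2020}, on which the later paper \cite{AC2025} also
relies.

\section{Topological preliminaries}\label{section:prelim}

Fix a cube $\Lambda$. We drop $\beta$ from the notation $\varphi_\beta$,
$r_\beta$, $A_\beta$, and we let $\Sigma$ be a random configuration with law
$\mu_{\Lambda, \beta}$. A plaquette $p$ is \emph{flat} if $\sigma_p = 1$, and
\emph{frustrated} otherwise. The set of frustrated plaquettes is
$\supp(\sigma)$. For a set $P$ of plaquettes of $\Lambda$, define
\[
Z(P) := \sum_{\sigma \,:\, \supp(\sigma) = P} \ \prod_{p \in P}
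\varphi(\sigma_p), \qquad \Phi(P) := \frac{Z(P)}{Z(\varnothing)}.
\]
Thus $\p(\supp(\Sigma) = P)$ is proportional to $\Phi(P)$.

\subsection{Flat configurations}

A $G$-valued function $h$ on vertices acts on configurations by the
\emph{gauge transformation}
$\sigma_{(x,y)} \mapsto h_x^{-1} \sigma_{(x,y)} h_y$. This conjugates the
holonomy of every closed path, so it preserves supports and weights.

\begin{lemma}\label{lemma:flat}
Let $S$ be a simply connected union of cells, all of whose plaquettes are flat.
Then there is a function $h$ such that $\sigma_{(x,y)} = h_x^{-1} h_y$ on the
edges of $S$. In particular, closed paths in $S$ have trivial holonomy.
\end{lemma}

\begin{proof}
Let $h_x$ be the holonomy along a path in $S$ from a fixed vertex to $x$. Any
two such paths are related by inserting and deleting backtracks and boundaries
of plaquettes of $S$ (see \cite[Section 1.2]{Hat2002}). Hence $h_x$ is well
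defined, and $h_y = h_x \sigma_{(x,y)}$.
\end{proof}

Five faces of a 3-cell form a disc which contains the boundary of the sixth.
Lemma \ref{lemma:flat} therefore gives the Bianchi identity:
\begin{equation}\label{eq:bianchi}
\text{no 3-cell of $\Lambda$ has exactly one frustrated face.}
\end{equation}

\begin{lemma}\label{lemma:weight}
For every $P$, we have $\Phi(P) \leq (|G| \ee^{-\beta \Delta_G})^{|P|}$.
\end{lemma}

\begin{proof}
We may take $\Lambda = [0, N]^4$. Let $n$ be its number of vertices, and let
$u_1, \ldots, u_4$ be the standard basis. Join each vertex $x \neq 0$ to
$x - u_j$, where $j$ is the index of the last nonzero coordinate of $x$. This
gives a set $T$ of $n - 1$ edges (the tree of the axial gauge).

If an edge $(x, x + u_i)$ is not in $T$, then the last nonzero coordinate of
$x$ has index $j > i$. The plaquette between this edge and its translate by
$-u_j$ has its two other edges in $T$. By induction on $x_1 + \cdots + x_4$, a
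configuration is therefore determined by its values on $T$ and its plaquette
variables. It follows that
$Z(P) \leq |G|^{n-1} (\sum_{g \neq 1} \varphi(g))^{|P|}$. On the other hand,
the gauge transforms of the identity configuration show that
$Z(\varnothing) \geq |G|^{n-1}$.
\end{proof}

\subsection{Cutting along a cube}\label{section:cutting}

Let $B$ be a cube whose interior meets $\Lambda$. We call a cell \emph{inner},
\emph{boundary} or \emph{outer} for $B$ according as its center lies in the
interior of $B$, on $\partial B$, or outside $B$. Inner cells are contained in
$B$, and boundary cells in $\partial B$. A cell that contains an inner cell is
inner, and a cell that contains an outer cell is outer. The next lemma is
elementary geometry, and is proved in the appendix.

\begin{lemma}\label{lemma:boundary}
The set $\partial B \cap \Lambda$ is empty or simply connected.
\end{lemma}

\begin{lemma}\label{lemma:cube}
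Let $P_1$ be a set of inner plaquettes and $P_2$ a set of outer plaquettes of
$\Lambda$.
\begin{enumerate}
\item If $\supp(\sigma) = P_1 \cup P_2$, then $\sigma$ can be changed on inner
edges so that its support becomes $P_2$.
\item We have $\Phi(P_1 \cup P_2) = \Phi(P_1) \Phi(P_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a configuration on $\partial B \cap \Lambda$ with no frustrated
plaquette. By Lemmas \ref{lemma:flat} and \ref{lemma:boundary}, it has the form
$\eta_{(x,y)} = h_x^{-1} h_y$. Extend $h$ arbitrarily to all vertices of
$\Lambda$.

For (1), take $\eta$ to be the restriction of $\sigma$, and give each inner
edge $(x,y)$ the value $h_x^{-1} h_y$. This makes the inner plaquettes flat and
does not affect the others.

For (2), note that once the boundary edges are fixed, the sums over inner and
outer edges decouple. Thus
\[
Z(P_1 \cup P_2) = \sum_\eta Z_{\mathrm{in}}(P_1, \eta)\,
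Z_{\mathrm{out}}(P_2, \eta),
\]
with $\eta$ as above. The gauge transformation $h$ carries the identity
boundary condition to $\eta$, so neither factor depends on $\eta$. Hence
$Z(P_1 \cup P_2)$ is a function of $P_1$ times a function of $P_2$, and so
$Z(P_1 \cup P_2) Z(\varnothing) = Z(P_1) Z(P_2)$.
\end{proof}

\subsection{Minimal vortices}\label{section:minimal}

For an edge $e$, let $P(e)$ be the set of the six plaquettes that contain $e$.
Such a set is called a \emph{minimal vortex}. The name is justified by the
following lemma, whose proof is also in the appendix.

\begin{lemma}\label{lemma:small}
Let $K$ be a set of plaquettes with $1 \leq |K| \leq 6$, such that no 3-cell of
$\Z^4$ has exactly one face in $K$. Then $K = P(e)$ for some edge $e$.
\end{lemma}

\section{Wilson loop expectation in terms of the corrected configuration}
\label{section:wilson}

\subsection{Correcting edges}\label{section:correct}

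\begin{definition}
An edge $e$ is \emph{shielded} in $\sigma$ if all 3-cells containing $e$ lie in
$\Lambda$, and every frustrated face of these 3-cells contains $e$.
\end{definition}

Whether $e$ is shielded does not depend on $\sigma_e$. If it is shielded, then
exactly one choice of $\sigma_e$ makes all of $P(e)$ flat. Indeed, exactly one
choice makes a given plaquette of $P(e)$ flat. Two plaquettes of $P(e)$ that
are not coplanar lie in a common 3-cell whose other four faces are flat, so by
\eqref{eq:bianchi} flatness spreads from one plaquette to all six. We denote
this choice by $\hat\sigma_e$. If $e$ is not shielded, we put
$\hat\sigma_e := \sigma_e$. This defines the \emph{corrected configuration}
$\hat\sigma$.

\begin{lemma}\label{lemma:correct}
If $e$ is shielded in $\sigma$, then changing $\sigma_e$ does not change
$\hat\sigma$. Moreover, $\supp(\hat\sigma)$ consists of those plaquettes of
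$\supp(\sigma)$ that contain no shielded edge.
\end{lemma}

\begin{proof}
Let $e$ be shielded, and let $f$ be another edge in a 3-cell with $e$. Of the
two faces of this 3-cell that contain $f$, at least one does not contain $e$,
and is therefore flat. Hence $\hat\sigma_f = \sigma_f$, whether or not $f$ is
shielded, and whatever the value of $\sigma_e$. If instead $f = e$, or if $f$
shares no 3-cell with $e$, then $\sigma_e$ does not enter the definition of
$\hat\sigma_f$. This proves the first claim.

We have just seen that if a plaquette contains a shielded edge, then its other
three edges are unchanged. So it is flat in $\hat\sigma$. If it contains no
shielded edge, then all four of its edges are unchanged.
\end{proof}

From now on, fix a self avoiding loop $\gamma = e_1 \cdots e_\ell$, and assume
that $\Lambda$ contains every point within $\ell^\infty$ distance $10^7$ of
$\gamma$. Assume also that $\beta \geq (35 + \log|G|)/\Delta_G$, and put
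\[
\eps := \ee^{34} |G| \ee^{-\beta \Delta_G}.
\]
Then
\begin{equation}\label{eq:r}
\ee^{-6 \beta \Delta_G} \leq r \leq \eps \leq 1/2.
\end{equation}
We need two probability estimates, which will be proved in Section
\ref{section:proofs}.

\begin{prop}\label{prop:peierls}
For each $1 \leq k \leq \ell$, we have
$\p(e_k \text{ is not shielded in } \Sigma) \leq 2\eps$. Moreover,
$\p(\hat\Sigma_\gamma \neq 1) \leq 2 \ell \eps^7$.
\end{prop}

\subsection{Resampling along the loop}\label{section:resample}

Let $v$ be a unit eigenvector of $A$ with eigenvalue $\lambda$, and define
\[
\psi(g) := v^* \rho(g) v, \qquad \theta := \frac{1 + r\lambda}{1 + r}.
\]
Note that $|\psi| \leq 1$, $\psi(1) = 1$, and $0 \leq \theta \leq 1$. Let $\nu$
be the probability measure on $G$ proportional to $\varphi^6$. The mean of
$\rho$ under $\nu$ is $(I + rA)/(1 + r)$, which commutes with every $\rho(g)$.
Consequently,
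\begin{equation}\label{eq:eigen}
\sum_{g \in G} \nu(g) \psi(agb) = \theta\, \psi(ab) \qquad
\text{for all } a, b \in G.
\end{equation}

\begin{lemma}\label{lemma:telescope}
We have
\[
\big| \E \psi(\Sigma_\gamma) - \theta^\ell\, \E \psi(\hat\Sigma_\gamma) \big|
\leq \max_{1 \leq k \leq \ell} \p(e_k \text{ is not shielded in } \Sigma).
\]
\end{lemma}

\begin{proof}
For $0 \leq k \leq \ell$, let
\[
X_k := \hat\Sigma_{e_1} \cdots \hat\Sigma_{e_k} \Sigma_{e_{k+1}} \cdots
\Sigma_{e_\ell},
\]
so that $X_0 = \Sigma_\gamma$ and $X_\ell = \hat\Sigma_\gamma$. Fix $k \geq 1$,
and condition on the values of $\Sigma$ on all edges other than $e_k$. This
determines whether $e_k$ is shielded. If it is not, then $X_{k-1} = X_k$.

Suppose that it is, and write $\Sigma_{e_k} = g \hat\Sigma_{e_k}$. Each of the
six plaquettes containing $e_k$ has holonomy $g$ when traversed starting with
$e_k$. The conditional law of $g$ is therefore $\nu$. Also $X_{k-1} = agb$ and
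$X_k = ab$, where
\[
a := \hat\Sigma_{e_1} \cdots \hat\Sigma_{e_{k-1}}, \qquad
b := \hat\Sigma_{e_k} \Sigma_{e_{k+1}} \cdots \Sigma_{e_\ell}.
\]
By Lemma \ref{lemma:correct}, and because $\gamma$ uses $e_k$ only once, $a$
and $b$ are determined by the conditioning. So by \eqref{eq:eigen}, the
conditional expectation of $\psi(X_{k-1})$ is $\theta \psi(X_k)$.

Putting the two cases together,
\[
\E \psi(X_{k-1}) - \theta\, \E \psi(X_k)
= (1 - \theta)\, \E\big[ \psi(X_k) \mathbf{1}_{\{e_k \text{ is not shielded}\}}
\big].
\]
Multiply by $\theta^{k-1}$ and sum over $k$. The left side telescopes, and
$(1 - \theta) \sum_{k=1}^{\ell} \theta^{k-1} \leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $x := r(1 - \lambda)$. We claim that
\begin{equation}\label{eq:one-eigenvalue}
\big| \E \psi(\Sigma_\gamma) - \ee^{-\ell x} \big| \leq \min\bigg(2,\
\frac{\ee^{241} |G|^7 \ee^{-\beta \Delta_G}}{1 - \lambda}\bigg).
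\end{equation}
The bound $2$ is trivial, so assume $\lambda < 1$. Since
$1 - \theta = x/(1 + r)$, we have
$\ell \theta^\ell \leq \sum_{k \geq 0} \theta^k \leq 2/x$. Lemma
\ref{lemma:telescope} and Proposition \ref{prop:peierls} now give
\[
\big| \E \psi(\Sigma_\gamma) - \theta^\ell \big|
\leq 2\eps + 4 \ell \theta^\ell \eps^7 \leq 2\eps + 8 \eps^7/x.
\]
Since $x \leq 2r$, both $\theta$ and $\ee^{-x}$ lie in $[1 - x,\, 1 - x + rx]$.
Therefore
\[
|\theta^\ell - \ee^{-\ell x}| \leq |\theta - \ee^{-x}| \sum_{k \geq 0} \theta^k
\leq 2r.
\]
As $1 - \lambda \leq 2$, the left side of \eqref{eq:one-eigenvalue} is at most
$(4\eps + 4r + 8\eps^7/r)/(1 - \lambda)$. By \eqref{eq:r}, each of $\eps$, $r$
and $\eps^7/r$ is at most $\ee^{238} |G|^7 \ee^{-\beta \Delta_G}$. This proves
the claim, because $16 < \ee^3$.

As $v$ runs through an orthonormal eigenbasis of $A$, the functions $\psi$ add
up to $\chi$. Summing \eqref{eq:one-eigenvalue} gives the stated bound for
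every sufficiently large $\Lambda$, and hence for every subsequential limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cao}]
Write $c := c_\beta$ and $s := 2c/(3 + 2c)$. Then $0 < s \leq c < 1$, and
$c \leq 1 - \lambda_i(\beta)$ for all $i$. The assumption on $\beta$ gives
$|G|^7 \ee^{-\beta \Delta_G/2} \leq \ee^{-500}$. So each of the $d$ terms on
the right side of Theorem \ref{thm:main} is at most
\[
2 \min\big(1,\ c^{-1} \ee^{-\beta \Delta_G/2}\big)
\leq 2 c^{-s} \ee^{-\beta \Delta_G s/2}
\leq 4\, \ee^{-\beta \Delta_G c/(3 + 2c)},
\]
where we used $c^{-s} \leq c^{-c} \leq \ee^{1/\ee} < 2$.
\end{proof}

\section{Proofs of the probability estimates}\label{section:proofs}

It remains to prove Proposition \ref{prop:peierls}. We split the frustrated
plaquettes into groups that can be cut apart by Lemma \ref{lemma:cube}, and
that are few enough for a union bound.

\subsection{Setting up the knot decomposition}\label{section:knots}

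For $x, y \in \R^4$, write $|x - y| := 2 \|x - y\|_\infty$. When measuring
distances we identify each cell with its center, so that the distance between
distinct cells is a positive integer. For a nonempty set $K$ of $m$ plaquettes
of $\Lambda$, define
\[
D(K) := 4 + \max_{p, p' \in K} |p - p'|, \qquad
L(K) := \min \prod_{i=2}^{m} |p_i - p_{i-1}|,
\]
where the minimum is over all orderings $p_1, \ldots, p_m$ of $K$, and the
empty product is $1$. Fix an optimal ordering of each $K$, and call its first
plaquette $p_K$.

Choose a vertex $x$ of $p_K$, let $R$ be the even one of the two numbers
$D(K) - 2$ and $D(K) - 1$, and put $B_K := \{y \in \R^4 : |y - x| \leq R\}$.
This is a cube of side length $R$. Since $|x - p_K| = 1$, every plaquette of
$K$ is inner for $B_K$, and
\begin{equation}\label{eq:cube}
|y - p_K| \leq D(K) \qquad \text{for all } y \in B_K.
\end{equation}

\begin{definition}
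The set $K$ is a \emph{knot} if
\begin{equation}\label{eq:knot}
18\, D(K)^2 L(K) \leq 288^{|K|}.
\end{equation}
\end{definition}

This is not the definition used in \cite{Cao2020, SV1989}, but it serves the
same purpose. The constants are chosen so that single plaquettes are knots, and
so that two nearby knots merge into a knot.

\begin{lemma}\label{lemma:decomposition}
Every set $P$ of plaquettes of $\Lambda$ can be partitioned into knots
$K_1, \ldots, K_n$ such that, whenever $i < j$, all plaquettes of $K_j$ are
outer for $B_{K_i}$.
\end{lemma}

\begin{proof}
A single plaquette has $D = 4$ and $L = 1$, so it is a knot. Hence partitions
of $P$ into knots exist. Take one with the fewest parts, and list the parts in
nondecreasing order of $D$. Suppose that the conclusion fails for $K' := K_i$
and $K := K_j$. By \eqref{eq:cube}, some $p \in K$ has
$|p - p_{K'}| \leq D(K')$. Since $D(K') \leq D(K)$, it follows that
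\[
D(K \cup K') \leq 3 D(K).
\]
Order $K \cup K'$ by inserting the optimal ordering of $K'$ into that of $K$,
immediately after $p$. The new step from $p$ to $p_{K'}$ has length at most
$D(K')$. If $p$ had a successor, at distance $t$, then that step is replaced by
one of length at most $2 D(K') - 4 + t \leq 2 D(K')\, t$. Hence
\[
L(K \cup K') \leq 2 D(K')^2 L(K) L(K').
\]
By the two displays, the left side of \eqref{eq:knot} for $K \cup K'$ is at
most the product of the left sides for $K$ and $K'$. So $K \cup K'$ is a knot,
which contradicts the choice of the partition.
\end{proof}

We fix one such partition for every $P$, and refer to its parts as \emph{the
knots of} $P$.

\subsection{Bounding the number of knots}

\begin{lemma}\label{lemma:count}
For every vertex $y$ and every $m \geq 1$, there are at most $\ee^{34m}$ knots
$K$ with $|K| = m$ and $y \in B_K$.
\end{lemma}

\begin{proof}
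Let $p_1, \ldots, p_m$ be the optimal ordering of such a knot, and put
$p_0 := y$. By \eqref{eq:cube} and \eqref{eq:knot},
\[
\prod_{i=1}^m |p_i - p_{i-1}| \leq D(K) L(K) \leq 288^m.
\]
The number of cells at distance $t \geq 1$ from a given cell is
$(2t+1)^4 - (2t-1)^4 \leq 80 t^3$. Summing over sequences of cells with
$p_i \neq p_{i-1}$, we find that the number of knots in question is at most
\[
\sum_{p_1, \ldots, p_m} \prod_{i=1}^m
\bigg( \frac{288}{|p_i - p_{i-1}|} \bigg)^5
\leq \bigg( 288^5 \sum_{t \geq 1} \frac{80}{t^2} \bigg)^m
\leq \ee^{34m}. \qedhere
\]
\end{proof}

\subsection{The Peierls argument}

For a vertex $y$ and $m \geq 1$, let $F(y, m)$ be the event that
$\supp(\Sigma)$ has a knot $K$ with $|K| \geq m$ and $y \in B_K$.

\begin{lemma}\label{lemma:peierls}
We have $\p(F(y, m)) \leq 2 \eps^m$.
\end{lemma}

\begin{proof}
Take any subfamily of the knots of a set $P$, and apply Lemma
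\ref{lemma:cube}(2) to their cubes, in the order of Lemma
\ref{lemma:decomposition}. This shows that $\Phi$ of the union of the subfamily
is the product of $\Phi$ over its members. In particular,
$\Phi(P) = \Phi(K) \Phi(P \setminus K)$ whenever $K$ is a knot of $P$. Fix $K$,
and sum over all such $P$:
\[
\p(K \text{ is a knot of } \supp(\Sigma))
= \Phi(K) \sum_P \p(\supp(\Sigma) = P \setminus K) \leq \Phi(K).
\]
By Lemmas \ref{lemma:weight} and \ref{lemma:count}, it follows that
$\p(F(y, m)) \leq \sum_{j \geq m} \eps^j \leq 2\eps^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:peierls}]
If $e_k$ is not shielded, then some 3-cell containing $e_k$ has a face in a
knot $K$ of $\supp(\Sigma)$. This 3-cell is inner for $B_K$, so $B_K$ contains
the initial vertex $y$ of $e_k$. Thus $F(y, 1)$ occurs, and the first estimate
follows from Lemma \ref{lemma:peierls}.

For the second estimate, it is enough to show that $\hat\Sigma_\gamma = 1$ when
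$F(y, 7)$ fails for each of the at most $\ell$ vertices $y$ of $\gamma$. Assume
this. Call a knot $K$ of $\supp(\Sigma)$ \emph{near} if $B_K$ contains a vertex
of $\gamma$, and \emph{far} otherwise.

Let $K$ be near. Then $|K| \leq 6$, so \eqref{eq:knot} gives $D(K) < 10^7$, and
hence $B_K \subseteq \Lambda$. Consider a 3-cell with a face in $K$. It is
inner for $B_K$, so it lies in $\Lambda$. It has no face in another knot of
$\supp(\Sigma)$, since it would then be both inner and outer for the cube of
the earlier of the two knots. All its frustrated faces thus belong to $K$, and
by \eqref{eq:bianchi} there are at least two of them. Lemma \ref{lemma:small}
now shows that $K = P(e)$ for some edge $e$. Every 3-cell containing $e$ has a
face in $K$, so by what was just said, $e$ is shielded.

By Lemma \ref{lemma:correct}, $\supp(\hat\Sigma)$ is therefore contained in the
union of the far knots. Go through the far knots in the order of Lemma
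\ref{lemma:decomposition}, applying Lemma \ref{lemma:cube}(1) to the cube of
each. This is permitted, because at each step the current knot is inner and all
later knots are outer. Each step removes the current knot from the support and
changes no edge of $\gamma$. We end with a configuration on $\Lambda$ that has
empty support and agrees with $\hat\Sigma$ on $\gamma$. By Lemma
\ref{lemma:flat}, $\hat\Sigma_\gamma = 1$.
\end{proof}

\appendix

\section{Two geometric facts}

\begin{proof}[Proof of Lemma \ref{lemma:boundary}]
Write $B = I_1 \times \cdots \times I_4$ and
$\Lambda = J_1 \times \cdots \times J_4$, and let $n_i$ be the number of
endpoints of $I_i$ that lie in $J_i$. The set $S := \partial B \cap \Lambda$ is
a union of facets of the box $B \cap \Lambda$, exactly $n_i$ of which are
orthogonal to the $i$th axis. If some $n_i$ equals $1$, then sliding parallel
to that axis deformation retracts $S$ onto a single facet.

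Otherwise, for each $i$, either $n_i = 2$ and $I_i \subseteq J_i$, or $n_i = 0$
and $J_i$ lies in the interior of $I_i$. As $B$ and $\Lambda$ are cubes, the
same alternative holds for all $i$. So $S$ is either the 3-sphere $\partial B$
or the empty set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:small}]
Replace each $k$-cell by the $(4-k)$-cell of the dual lattice that has the same
center; this reverses inclusions. Then $K$ becomes a family of at most six unit
squares, in which every side of a square belongs to a second square. We must
show that these are the faces of a 3-cell, since that 3-cell is then dual to
the required edge $e$.

Pick a square $s$ of the family, and move its center to the origin. Its sides
have centers $w_1/2, \ldots, w_4/2$, where the $w_i$ are unit vectors with
$w_3 = -w_1$ and $w_4 = -w_2$. Let $s_i \neq s$ be a square of the family
containing the $i$th side, and let $b_i$ be the opposite side of $s_i$. The
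center of $b_i$ is $w_i/2 + z_i$, where the unit vector $z_i$ either equals
$w_i$ or is orthogonal to $s$. Projecting onto the plane of $s$, we see that
$b_1, \ldots, b_4$ are distinct. Also, $b_i$ is the only side of $s_i$ that is
disjoint from $s$. Hence $s, s_1, \ldots, s_4$ are distinct, and $s_i$ is the
only one of them that contains $b_i$. So the family has a sixth square $s'$,
and its sides are $b_1, \ldots, b_4$.

The sides $b_1$ and $b_3$ of $s'$ are parallel, so the difference
$w_1 + z_1 - z_3$ of their centers is a unit vector. Its component along $w_1$
is at least $1$, which forces $z_1 = z_3$. This common vector is then
orthogonal to $s$, and it is the center of $s'$. The same holds for $z_2$ and
$z_4$. Thus all the $z_i$ equal one vector $z$ orthogonal to $s$, and the six
squares are the faces of $s + [0,1]z$.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
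Notation & Section & Description \\
\hline
$\varphi_\beta$, $\Delta_G$ & \ref{section:main} &
Plaquette weight, least cost of a frustrated plaquette \\
$r_\beta$, $A_\beta$ & \ref{section:main} &
Weight and mean matrix of a minimal vortex \\
$\Sigma$, $\supp$ & \ref{section:prelim} &
Random configuration, set of frustrated plaquettes \\
$Z(P)$, $\Phi(P)$ & \ref{section:prelim} &
Total and relative weight of the support $P$ \\
$P(e)$ & \ref{section:minimal} & Minimal vortex around $e$ \\
$\hat\sigma$, $\eps$ & \ref{section:correct} &
Corrected configuration, small parameter \\
$\psi$, $\theta$ & \ref{section:resample} &
Matrix coefficient of $\rho$, factor per edge \\
$D(K)$, $L(K)$ & \ref{section:knots} &
Padded diameter, least product of step lengths \\
$p_K$, $B_K$ & \ref{section:knots} & First plaquette of $K$, cube around $K$
\end{tabular}
\end{center}

\begin{thebibliography}{10}

\bibitem{AC2025}
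A.~Adhikari and S.~Cao.
Correlation decay for finite lattice gauge theories at weak coupling.
\emph{Ann. Probab.} \textbf{53} (2025), 140--174.

\bibitem{ABEH2021}
L.~Affonso, R.~Bissacot, E.~O. Endo and S.~Handa.
Long-range Ising models: contours, phase transitions and decaying fields.
arXiv:2105.06103.

\bibitem{Cao2020}
S.~Cao.
Wilson loop expectations in lattice gauge theories with finite gauge groups.
\emph{Comm. Math. Phys.} \textbf{380} (2020), 1439--1505. arXiv:2001.05627.

\bibitem{Ch2018}
S.~Chatterjee.
Yang--Mills for probabilists.
In \emph{Probability and Analysis in Interacting Physical Systems}, Springer,
2019.

\bibitem{Ch2020}
S.~Chatterjee.
Wilson loops in Ising lattice gauge theory.
\emph{Comm. Math. Phys.} \textbf{377} (2020), 307--340.

\bibitem{FLV2022}
M.~P. Forsstr\"om, J.~Lenells and F.~Viklund.
Wilson loops in finite Abelian lattice gauge theories.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{58} (2022),
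2129--2164.

\bibitem{FV2025}
M.~P. Forsstr\"om and F.~Viklund.
Free energy and quark potential in Ising lattice gauge theory via cluster
expansions.
\emph{Int. Math. Res. Not.} (2025), no.~12, rnaf163.

\bibitem{FS1982}
J.~Fr\"ohlich and T.~Spencer.
The phase transition in the one-dimensional Ising model with $1/r^2$
interaction energy.
\emph{Comm. Math. Phys.} \textbf{84} (1982), 87--101.

\bibitem{Hat2002}
A.~Hatcher.
\emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{SV1989}
K.~Szlach\'anyi and P.~Vecserny\'es.
Cluster expansion in terms of knots in gauge theories with finite non-Abelian
gauge groups.
\emph{J. Math. Phys.} \textbf{30} (1989).

\end{thebibliography}

\end{document}
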